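\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}

\title{Lattice Patchworks have Almost Optimal\\ Convex Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How evenly can $N$ points be spread over the unit square if every convex set is used as a test? Schmidt showed in 1975 that some convex set always has counting error at least $cN^{1/3}$. Beck proved in 1988 that the error can be kept below $CN^{1/3}(\log N)^4$.

We lower the upper bound to $CN^{1/3}(\log N)^{7/6}$. The point sets are patchworks: the square is cut into small squares, each carrying its own randomly chosen lattice. Part of the proof resembles the analysis of compactly supported shearlets along an edge, due to Kutyniok and Lim. We do not close the gap to Schmidt's bound, and the exact order remains open.
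\end{abstract}

\section{Introduction}

Point sets for numerical integration are usually judged by how well they measure axis-parallel boxes. An integrand that jumps across a curve calls for a richer family of test sets, and the convex sets are the classical choice. For this family the two standard constructions both fail in the plane. Independent random points have counting errors of order $N^{1/2}$. So do lattices, because a convex set can follow a lattice line for a long distance.

In this paper we use lattices only on small squares and choose them independently. A convex curve can still align itself with the lattice of any single square. However, it can turn only by a limited amount, and we show that this prevents it from aligning with too many of them.

\subsection{A Measure of Uniformity: Convex Discrepancy}

For a set $P\subset[0,1]^2$ of $N$ points, the \emph{convex} (or \emph{isotropic}) \emph{discrepancy} is
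\[
D(P)=\sup\big\{\,\big|\#(P\cap K)-N|K|\big| : K\subset[0,1]^2\text{ convex}\big\},
\]
where $|K|$ denotes area. Let $D(N)$ be the infimum of $D(P)$ over all such $P$. The theorems of Schmidt \cite{Sch} and Beck \cite{Beck} give
\begin{equation}\label{eq:known}
c\,N^{1/3}\le D(N)\le C\,N^{1/3}(\log N)^4,\qquad N\ge2.
\end{equation}

The quantity $D(P)$ also controls the integration of functions with a convex edge. Any $u\in C^2([0,1]^2)$ is a superposition of indicator functions of boxes, with total weight at most $C\|u\|_{C^2}$, and a box meets a convex set in a convex set. Hence the average of $u\chi_K$ over $P$ differs from its integral by at most $C\|u\|_{C^2}D(P)/N$.

\subsection{Lattice Patchworks}

Let $p$ be a prime and put $L=\log p$. For $a\in\{1,\dots,p-1\}$, consider the lattice and its dual
\[
\Lambda(a)=\Z^2+\Z\cdot\Big(\frac1p,\frac ap\Big),\qquad
\Gamma(a)=\{k\in\Z^2:k_1+ak_2\equiv0 \pmod p\}.
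\]
If $k\in\Gamma(a)$ and $0<|k|<p$, then $k_1k_2\neq0$. We call $a$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\min_{k\in\Gamma(a)\setminus\{0\}}|k|\ge\frac{\sqrt p}{10}
\qquad\text{and}\qquad
\sum_{k\in\Gamma(a),\ 0<|k|<p}\frac{p}{|k_1k_2|}\le25L^2 .
\end{equation}
For large $p$, at least $p/2$ values of $a$ are admissible (Lemma \ref{lem:adm}).

\begin{definition}
Let $M$ be a positive integer, and let $\mathcal Q$ consist of the squares $(i,j)+[0,1)^2$ with integers $0\le i,j<M$. Given \emph{generators} $a_Q$ and \emph{shifts} $t_Q\in\R^2$ for $Q\in\mathcal Q$, the associated \emph{lattice patchwork} is $P=M^{-1}X$, where
\[
X=\bigcup_{Q\in\mathcal Q}\big(\Lambda(a_Q)+t_Q\big)\cap Q.
\]
\end{definition}

Each square contains exactly $p$ points of $X$, so $\#P=M^2p$.

\subsection{Almost Optimal Discrepancy of Lattice Patchworks}

Our main result is the following.

\begin{theorem}\label{thm:main}
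There is an absolute constant $C$ such that, for every $N\ge2$,
\[
D(N)\le C\,N^{1/3}(\log N)^{7/6}.
\]
\end{theorem}

It follows from an estimate for random patchworks.

\begin{theorem}\label{thm:patch}
Let $p$ be a sufficiently large prime and let $\sqrt p\le M\le p$. Choose the generators $a_Q$ independently and uniformly among the admissible values. Then, with probability at least $1-1/p$, every choice of shifts yields a patchwork with
\[
D(P)\le C\Big(ML^2+\sqrt{Mp}\,L^{3/4}+pL^{-1/2}\Big),
\]
where $C$ is an absolute constant.
\end{theorem}

The first term allows an error of order $L^2$ for each square that the boundary crosses. The second bounds what a curve can gain by steering towards lattice directions. The third comes from the directions it sweeps while turning. All three balance when $p\asymp ML^{5/2}$.

The freedom in the shifts has a further consequence. A $(0,m,2)$-net in base $b$ is a set of $b^m$ points with exactly one point in every $b$-adic box of area $b^{-m}$. Aistleitner, Brauchart and Dick \cite{ABD} asked whether such nets can attain the optimal rate for convex sets. Up to logarithms they can, if the base is allowed to grow.

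\begin{corollary}\label{cor:net}
For every sufficiently large prime $b$, there is a $(0,3,2)$-net $P$ in base $b$ with $D(P)\le CN^{1/3}(\log N)^2$, where $N=b^3$.
\end{corollary}

We make no claim about nets in a fixed base.

\subsection{Prior Work and Our Contribution}

Schmidt \cite{Sch} proved the lower bound $c_dN^{(d-1)/(d+1)}$ in every dimension $d$. For $d\ge3$, Stute \cite{Stute} showed that independent random points attain it up to logarithms. For $d\ge4$ no logarithm is needed; see Kur, Dagan and Rakhlin \cite{KDR}.

In the plane, random points have the wrong exponent. The bound $O(N^{1/2})$ holds for $(0,m,2)$-nets and Fibonacci lattices \cite{ABD}, and Pillichshammer and Sonnleitner \cite{PS} proved that no lattice point set does better. The closest earlier work is that of Beck \cite{Beck}, who found the correct exponent by a semi-random construction. To our knowledge, his bound in \eqref{eq:known} is the best published one. We claim no novelty for the principle of mixing regular structure with randomness.

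Part of our argument resembles the proof by Kutyniok and Lim \cite{KL} that compactly supported shearlets sparsify images with $C^2$ edges. Compact support lets them separate exactly the elements that meet the edge from those that do not, without a smooth partition of unity. They bound each remaining coefficient by the mismatch between the slope of the element and the slope of the edge, and then count square by square. We take similar steps with the compactly supported waves $\chi_Q(x)e^{2\pi ik\cdot x}$, $k\in\Gamma(a_Q)$.

The counting step is different here. A shearlet system offers every slope in every square. A patchwork offers a sparse random set of slopes, and the count must hold for all convex curves at once. Bounding each frequency scale separately would give a factor $L$ in the second term of Theorem \ref{thm:patch}. We obtain $L^{3/4}$ by showing that all scales draw on one square-summable budget. This mechanism is borrowed from the matching theorem of Leighton and Shor \cite{LS}, in particular from Talagrand's treatment of it \cite{Tal}. The square-summability itself is an elementary case of Jones's estimate for Lipschitz graphs \cite{Jones}.

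The averaging argument behind \eqref{eq:adm} goes back to Korobov and Hlawka; see \cite{Nie}. Smoothing followed by Poisson summation is standard in lattice point problems.

\subsection{Outline}

Section \ref{sec:arch} states two propositions and derives the results above from them. Section \ref{sec:square} proves the first, which is deterministic. Section \ref{sec:res} proves the second, which contains the counting argument.

\section{Architecture of the Proof of Theorem \ref{thm:main}}\label{sec:arch}

\subsection{General Organization}

Throughout, $p$ is a sufficiently large prime and $\sqrt p\le M\le p$. We write $A\lesssim B$ if $A\le CB$ with an absolute constant $C$. We use $\mathrm e(x)=e^{2\pi ix}$ and $\hat f(k)=\int f(x)\mathrm e(-k\cdot x)\,dx$.

We work in the dilated square $[0,M]^2$ and put
\[
\Delta(K)=\#(X\cap K)-p|K|.
\]
Then $D(P)$ is the supremum of $|\Delta(K)|$ over convex $K\subset[0,M]^2$. For such a $K$, each $Q\in\mathcal Q$ falls under one of two cases.
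\begin{itemize}
\item \emph{Case 1:} $Q\cap\partial K=\emptyset$. Then $K\cap Q$ is empty or equal to $Q$, and $\Delta(K\cap Q)=0$.
\item \emph{Case 2:} $Q\cap\partial K\neq\emptyset$. There are $O(M)$ such squares.
\end{itemize}

Write $\Gamma_Q=\Gamma(a_Q)$. Apart from independence, the only probabilistic input is the following.

\begin{lemma}\label{lem:adm}
At least $p/2$ generators are admissible. If $a_Q$ is uniform among them, then
\begin{equation}\label{eq:prob}
\Pr(k\in\Gamma_Q)\le 2/p\qquad\text{for all }k\in\Z^2\text{ with }0<|k|<p .
\end{equation}
\end{lemma}

\begin{proof}
A vector $k$ with $0<|k|<p$ belongs to $\Gamma(a)$ for at most one $a$. Hence at most $(\sqrt p/5+1)^2\le p/10$ generators violate the first condition in \eqref{eq:adm}.

For the same reason, the sums in the second condition, added over all $a$, total at most $4p(1+L)^2\le5pL^2$. So at most $p/5$ generators violate that condition. Both assertions follow.
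\end{proof}

\subsection{Slope Mismatch and the Resonance Sum}

A nonzero vector of $\Gamma_Q$ is \emph{primitive} if it is not of the form $mk'$ with $k'\in\Gamma_Q$ and an integer $m\ge2$. Let $\Pi_Q$ be the set of primitive vectors with $|k|\le pL^{-1/2}$. Let $Q^*$ be the closed square of side $3$ concentric with $Q$.

Denote by $\mathcal K$ the class of compact convex subsets of $[-1,M+1]^2$ with nonempty interior. For $K\in\mathcal K$ and $k\neq0$, the \emph{mismatch} $d_Q(k,K)$ is the infimum of $|\sin\angle(k,n)|$ over all outer normals $n$ of $K$ at points of $\partial K\cap Q^*$. At a corner, all normals of the normal cone are included. If there is no such point, we put $d_Q(k,K)=\infty$. The \emph{resonance sum} of $K$ is
\[
W(K)=\sum_{Q\in\mathcal Q}\ \sum_{k\in\Pi_Q}\frac p{|k|}\min\Big(1,\frac1{|k|\,d_Q(k,K)}\Big).
\]
It does not depend on the shifts.

\begin{proposition}\label{prop:one}
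For all admissible generators and all shifts,
\[
D(P)\lesssim ML^2+\sup_{K\in\mathcal K}W(K).
\]
\end{proposition}

\begin{proposition}\label{prop:two}
For generators chosen as in Theorem \ref{thm:patch}, with probability at least $1-1/p$,
\[
\sup_{K\in\mathcal K}W(K)\lesssim ML^2+\sqrt{Mp}\,L^{3/4}+pL^{-1/2}.
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}

Theorem \ref{thm:patch} is the combination of the two propositions.

Let $n$ be a large integer and put $M=\lfloor n^{1/3}(\log n)^{-5/6}\rfloor$. By Bertrand's postulate there is a prime $p$ with $n/2\le M^2p\le n$. Then $L\asymp\log n$ and $p\asymp ML^{5/2}$, so $\sqrt p\le M\le p$. Each of the three terms in Theorem \ref{thm:patch} has order $ML^2$. We thus obtain a patchwork with between $n/2$ and $n$ points and with discrepancy $O(n^{1/3}(\log n)^{7/6})$.

Apply this to $n=N$, then to the number of points still missing, and so on. The $i$th remainder is at most $2^{-i}N$. Once the remainder is below an absolute constant, add arbitrary points. Since the shifts are free, all these sets can be made disjoint. Discrepancy is subadditive under disjoint unions, so
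\[
D(N)\lesssim1+\sum_{i\ge0}(2^{-i}N)^{1/3}(\log N)^{7/6}\lesssim N^{1/3}(\log N)^{7/6}.
\]
This proves Theorem \ref{thm:main}. \qed

\begin{proof}[Proof of Corollary \ref{cor:net}]
Take $M=p=b$, and give the square $Q$ with corner $(i,j)$ the shift $(j/b^2,i/b^2)$. The points of $P$ have the base-$b$ expansions
\[
\big(0.\,i\,u\,j,\ \ 0.\,j\,u'\,i\big),\qquad 0\le i,j,u<b,\quad u'\equiv a_Qu\pmod b .
\]
A $b$-adic box of area $b^{-3}$ prescribes either $(i,j,u)$ or $(i,j,u')$. Since $u\mapsto u'$ is a bijection for each $Q$, the box contains exactly one point. Theorem \ref{thm:patch} gives $D(P)\lesssim b(\log b)^2$.
\end{proof}

\section{Analysis of the Squares Meeting the Boundary}\label{sec:square}

We prove Proposition \ref{prop:one}. Fix a smooth probability density $\varphi$, supported in the disc of radius $1/2$ about the origin, such that
\begin{equation}\label{eq:gevrey}
|\hat\varphi(\xi)|\lesssim\exp(-c|\xi|^{3/4}).
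\end{equation}
For instance, take the infinite convolution of the normalized indicator functions of centered squares of sides $c'n^{-4/3}$, $n\ge1$, with $c'$ small. Put $\delta=L^2/p$ and $\varphi_\delta=\delta^{-2}\varphi(\cdot/\delta)$.

The next lemma treats a dual vector together with all its multiples. Taking absolute values of the multiples one at a time would cost a further logarithm.

\begin{lemma}\label{lem:dir}
Let $K\in\mathcal K$, let $Q'\subset Q^*$ be a closed axis-parallel square, and put $Y=K\cap Q'$. For $k\in\Z^2$ with $k_1k_2\neq0$ and $t\in\R^2$, let
\[
T(k)=\sum_{m\in\Z\setminus\{0\}}\hat\chi_Y(mk)\,\hat\varphi(\delta mk)\,\mathrm e(mk\cdot t).
\]
Then, with $d=d_Q(k,K)$,
\[
|T(k)|\lesssim\frac1{|k_1k_2|}+\frac1{|k|}\min\Big(1,\frac1{|k|d}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $Y$ has nonempty interior. Put $\omega=k/|k|$. The lemma follows from two claims.

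\medskip
\noindent\textbf{Claim 1.} $|T(k)|\lesssim1/|k|$.

Let $G(u)$ be the integral of $\chi_Y*\varphi_\delta$ over the line $x\cdot\omega=u$. One-dimensional Poisson summation gives
\[
T(k)=\frac1{|k|}\sum_{n\in\Z}G\Big(\omega\cdot t+\frac n{|k|}\Big)-\int_\R G .
\]
This is the error of a Riemann sum, so it is at most $\Var(G)/|k|$ in modulus, where $\Var$ denotes total variation. The function $G$ is the convolution of the chord length function of $Y$ with a probability density. The chord length function is bounded by $3\sqrt2$ and is concave on its support. Hence $\Var(G)\lesssim1$.

\medskip
\noindent\textbf{Claim 2.} If $d>0$, then $|T(k)|\lesssim|k_1k_2|^{-1}+(|k|^2d)^{-1}$.

By the divergence theorem,
\[
|\hat\chi_Y(k)|=\frac1{2\pi|k|}\Big|\int_{\partial Y}\mathrm e(-k\cdot x)\,\omega\cdot n(x)\,ds\Big|.
\]
The curve $\partial Y$ consists of at most four segments on the sides of $Q'$ and at most four arcs of $\partial K$.

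A horizontal segment contributes $O(|k_2|\,|k|^{-2}|k_1|^{-1})$, which is $O(|k_1k_2|^{-1})$. The same bound holds for vertical segments.

Along an arc, the angle $\alpha$ from $k$ to the outer normal moves monotonically through an interval on which $|\sin\alpha|\ge d$. Thus $u=x\cdot\omega$ is a strictly monotone parameter, and $\omega\cdot n\,ds=\pm\cot\alpha\,du$. The function $\cot\alpha$ is monotone in $u$ and bounded by $1/d$. Integration by parts shows that the integral over the arc is $O(1/(|k|d))$. Therefore
\[
|\hat\chi_Y(k)|\lesssim\frac1{|k_1k_2|}+\frac1{|k|^2d}.
\]
Replacing $k$ by $mk$ leaves $d$ unchanged and divides the right side by $m^2$. Summing over $m$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Let $K\subset[0,M]^2$ be convex and nonempty, and let $B$ be the closed unit disc. Put
\[
K^+=\overline K+\delta B,\qquad K^-=\{x:x+\delta B\subset\overline K\}.
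\]
Let $Q$ be a square from Case 2. Let $Q^\pm$ be the concentric closed squares of sides $1\pm2\delta$, and put $Y^\pm=K^\pm\cap Q^\pm$. Then
\[
\chi_{Y^-}*\varphi_\delta\le\chi_{K\cap Q}\le\chi_{Y^+}*\varphi_\delta,
\qquad |Y^+|-|Y^-|\lesssim\delta.
\]
Sum these inequalities over $\Lambda(a_Q)+t_Q$ and apply Poisson summation. Since $p\delta=L^2$, we get
\[
|\Delta(K\cap Q)|\lesssim L^2+p\sum_\pm\Big|\sum_{k\in\Gamma_Q\setminus\{0\}}\hat\chi_{Y^\pm}(k)\hat\varphi(\delta k)\,\mathrm e(k\cdot t_Q)\Big|.
\]
If $K^-$ has empty interior, its term vanishes and we omit it below. Otherwise both $K^+$ and $K^-$ belong to $\mathcal K$.

Group the vectors $k$ by the line through the origin that contains them. If the primitive vectors on a line are not in $\Pi_Q$, then every nonzero $k$ on it satisfies $|\delta k|>L^{3/2}$. By \eqref{eq:gevrey}, all such lines together contribute
\[
\lesssim p\,\delta^{-2}\exp\big(-\tfrac c2L^{9/8}\big)\lesssim1.
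\]
To each remaining line we apply Lemma \ref{lem:dir}. By \eqref{eq:adm}, the terms $p/|k_1k_2|$ add up to $O(L^2)$. Summing over the $O(M)$ squares of Case 2 gives
\[
|\Delta(K)|\lesssim ML^2+W(K^+)+W(K^-). \qedhere
\]
\end{proof}

\section{Analysis of the Resonances along the Boundary}\label{sec:res}

\subsection{Reduction to a Counting Problem}

Divide the normal directions into four quarter circles centered at $\pm(1,0)$ and $\pm(0,1)$. Then $W(K)$ is at most the sum of four expressions, each using only the normals from one quarter. We bound the expression $W_0(K)$ for the normals parallel to $(\theta,-1)$ with $|\theta|\le1$, with failure probability at most $1/(4p)$.

The other three quarters are treated in the same way. Indeed, we use only independence, \eqref{eq:adm}, \eqref{eq:prob}, and the fact that $\Gamma_Q$ has determinant $p$. All of these are invariant under the symmetries of the square.

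For $K\in\mathcal K$, define
\[
\phi(x)=\max_{|\theta|\le1}\ \min_{y\in K}\big(y_2+\theta(x-y_1)\big),\qquad x\in\R .
\]
This function is convex and $1$-Lipschitz, and $|\phi|\le3M$ on $[-1,M+1]$. If $y\in\partial K$ has outer normal $(\theta,-1)$ with $|\theta|\le1$, then $y_2=\phi(y_1)$ and $\theta$ lies in the subdifferential $\partial\phi(y_1)$.

Let $\mathcal Q(\phi)$ be the set of squares $Q$ for which $Q^*$ meets the graph of $\phi$. Each column contains $O(1)$ of them. For the $i$th column, define the interval
\[
I_i=\bigcup_{x\in[i-1,i+2]}\partial\phi(x).
\]
Almost every slope is taken at no more than one point $x$, so
\begin{equation}\label{eq:turn}
\sum_{i=0}^{M-1}|I_i|\le8 .
\end{equation}

If $|k_1|>2|k_2|$, the mismatch between $k$ and our normals is at least an absolute constant. By \eqref{eq:adm}, such vectors contribute $O(ML^2)$ to $W_0(K)$. For the remaining vectors put $\sigma(k)=-k_1/k_2\in[-2,2]$. The mismatch between $k$ and $(\theta,-1)$ is then comparable to $|\sigma(k)-\theta|$.

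From now on, $q$ and $v$ denote powers of two with
\[
\sqrt p/20\le q\le pL^{-1/2},\qquad 1\le v\le4q.
\]
Each takes $O(L)$ values. Put
\[
S_q=\{k\in\Z^2:q\le|k|<2q,\ |k_1|\le2|k_2|\}.
\]
Call a pair $(Q,k)$ \emph{$(q,v)$-resonant} if $Q\in\mathcal Q(\phi)$, $k\in\Pi_Q\cap S_q$, and
\[
\dist(\sigma(k),I_i)\le v/q,
\]
where $i$ is the column of $Q$. Let $n(q,v)$ be the number of such pairs. A dyadic decomposition of $|k|$ and of the mismatch gives
\begin{equation}\label{eq:W0}
W_0(K)\lesssim ML^2+\sum_{q,v}\frac p{qv}\,n(q,v).
\end{equation}

Let $h(q,v)$ be the number of squares that occur in at least one $(q,v)$-resonant pair. Two primitive vectors $k\neq\pm k'$ of $\Gamma_Q$ satisfy $|\det(k,k')|\ge p$. If both lie in $S_q$, it follows that $|\sigma(k)-\sigma(k')|\ge p/(4q^2)$. A square in column $i$ therefore occurs in at most
\[
2+\frac{8q^2}p\Big(|I_i|+\frac{2v}q\Big)
\]
resonant pairs. With \eqref{eq:turn}, this yields
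\begin{equation}\label{eq:nh}
n(q,v)\lesssim h(q,v)+\frac{q^2}p+\frac{Mqv}p .
\end{equation}
It remains to bound $h(q,v)$ uniformly in $\phi$.

\subsection{Covering the Curve of Slopes by Tubes}

Consider the monotone curve $\{(\xi,\theta):\theta\in\partial\phi(M\xi)\}$. For each $t\in\R$ it has exactly one point with $\xi+\theta=t$. Write this point as $(F(t),t-F(t))$. Both coordinates are nondecreasing in $t$, so $F$ is $1$-Lipschitz. Moreover, $|F|\le5$ on $[-4,4]$.

Fix $\eta\in(0,1]$ and an integer $m\ge0$, and put $r=2^{-m}$. A \emph{tube of level $m$} is a pair $\tau=(g,\varepsilon)$ of functions on $[-4,4]$ of the following form.
\begin{itemize}
\item The function $g$ is continuous and affine between consecutive points of $r\Z$. It satisfies $|g|\le6$ and $g(jr)=\eta rz_j$ with $z_j\in\Z$.
\item On each of the $8/r$ intervals $I$ between these points, $\varepsilon$ equals $\eta rw_I$ with a positive integer $w_I$.
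\end{itemize}
The \emph{cost} of $\tau$ is the integer
\[
c(\tau)=\sum_j|z_{j+1}-2z_j+z_{j-1}|+\sum_Iw_I,
\]
where $j$ runs over the interior nodes.

A tube is determined by its first two values $z_j$, the second differences, and the $w_I$. If the cost is $c$, then $c\ge8/r$. So the last two groups form an integer vector with at most $2c$ entries and with $\ell^1$ norm $c$. Consequently,
\begin{equation}\label{eq:tubes}
\#\{\tau:c(\tau)=c\}\le\Big(\frac{13}{\eta r}\Big)^2C^{\,c},
\qquad
\int_{-4}^4\varepsilon\le\eta r^2c(\tau).
\end{equation}

The next lemma says that a given $F$ cannot need expensive tubes at many levels.

\begin{lemma}\label{lem:code}
Let $F:[-4,4]\to[-5,5]$ be $1$-Lipschitz. There are numbers $b_m\ge0$ with $\sum_{m\ge0}b_m^2\lesssim1$ and, for every $m\ge0$, a tube $\tau_m=(g,\varepsilon)$ of level $m$ such that
\[
|F-g|\le\varepsilon\quad\text{on }[-4,4],\qquad c(\tau_m)\lesssim2^m\Big(1+\frac{b_m}\eta\Big).
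\]
\end{lemma}

\begin{proof}
Let $F_l$ be the piecewise affine interpolant of $F$ at the points of $2^{-l}\Z$. On a dyadic interval $J$ of length $2^{-l}$, the difference $F_{l+1}-F_l$ is a hat function. Denote its signed height by $\gamma_J$. The derivatives of these hats are the orthogonal terms of the Haar expansion of $F'$. Hence the numbers
\[
B_l=\Big(2^l\sum_{|J|=2^{-l}}\gamma_J^2\Big)^{1/2}
\]
satisfy $\sum_{l\ge0}B_l^2\le\frac14\|F'\|_2^2\le2$. Put
\[
b_m=2^{-m}+\sum_{l\ge0}2^{-|l-m|/2}B_l.
\]
By Young's inequality, $\sum_mb_m^2\lesssim1$.

We first consider the levels $l\ge m$. Apply the Cauchy--Schwarz inequality over the $8\cdot2^m$ intervals $I$ of length $r=2^{-m}$. This gives
\[
\sum_I\sup_I|F-F_m|\le\sum_{l\ge m}\sum_I\ \max_{J\subset I,\ |J|=2^{-l}}|\gamma_J|
\lesssim\sum_{l\ge m}2^{(m-l)/2}B_l\le b_m .
\]

Next we consider the levels $l<m$. The derivative of the hat on $J$ has total variation at most $8\cdot2^l|\gamma_J|$, and $\sum_{|J|=2^{-l}}|\gamma_J|\le\sqrt8B_l$. Therefore
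\[
\sum_j\big|F((j+1)r)-2F(jr)+F((j-1)r)\big|=r\Var(F_m')
\lesssim2^{-m}+\sum_{l<m}2^{l-m}B_l\le b_m .
\]

Now let $z_j$ be an integer nearest to $F(jr)/(\eta r)$, and put
\[
w_I=1+\Big\lceil(\eta r)^{-1}\sup_I|F-F_m|\Big\rceil .
\]
Then $|g-F_m|\le\eta r/2$, and so $|F-g|\le\varepsilon$. Rounding adds $O(1)$ to each term of the cost. The two estimates above thus give $c(\tau_m)\lesssim2^m+b_m/(\eta r)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:two}}

Put $\eta=L^{-1/2}$. For each $q$, define $m=m(q)$ by
\begin{equation}\label{eq:m}
4^m\le\frac{\eta Mq^2}p<4^{m+1}.
\end{equation}
Since $Mq^2/p\ge M/400\ge\sqrt p/400$, we have $m\ge0$. Also $2^m\le p$, and distinct values of $q$ give distinct values of $m$.

We must also record which squares the curve visits. For this we use Bronshtein's entropy theorem \cite{Bro}: for fixed $A$, the convex $A$-Lipschitz functions on $[0,1]$ that are bounded by $A$ have a uniform $s$-net of cardinality at most $\exp(C_As^{-1/2})$, for $0<s\le1$.

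After rescaling, we obtain a deterministic family $\Psi$ of at most $\exp(C\sqrt M)$ convex $1$-Lipschitz functions. Every $\phi$ under consideration is within distance $1$ of some $\psi\in\Psi$ on $[-1,M+1]$. Let $\mathcal Q'(\psi)$ be the set of squares $Q$ for which $Q^*$ comes within vertical distance $1$ of the graph of $\psi$. This set has $O(1)$ squares in each column, and it contains $\mathcal Q(\phi)$ whenever $\psi$ approximates $\phi$ in this way.

Fix $q$, $v$, a function $\psi\in\Psi$, and a tube $\tau=(g,\varepsilon)$ of level $m(q)$. Put $\rho=v/q+1/M$ and
\[
\Omega=\big\{(\xi,\theta):|\xi+\theta|\le4,\ \ |\xi-g(\xi+\theta)|\le\varepsilon(\xi+\theta)+4\rho\big\}.
\]
To a column $i$ and a vector $k\in S_q$ attach the rectangle
\[
R(i,k)=\Big[\frac iM,\frac{i+1}M\Big]\times\Big[\sigma(k)-\frac1q,\ \sigma(k)+\frac1q\Big].
\]
Let $Z=Z(q,v,\psi,\tau)$ be the number of squares $Q\in\mathcal Q'(\psi)$ for which some $k\in\Gamma_Q\cap S_q$ satisfies $R(i,k)\subset\Omega$, where $i$ is the column of $Q$.

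\medskip
\noindent\textbf{Claim 1.} With probability at least $1-1/(4p)$, for all $q,v,\psi,\tau$ simultaneously,
\begin{equation}\label{eq:Z}
Z\lesssim c(\tau)+\sqrt M+\frac{q^2}p+\frac{Mqv}p .
\end{equation}

The change of variables $(\xi,\theta)\mapsto(\xi,\xi+\theta)$ preserves area. So \eqref{eq:tubes} gives
\[
|\Omega|\le2\eta4^{-m}c(\tau)+64\rho.
\]
For any real $\theta$, only $O(q)$ vectors $k\in S_q$ satisfy $|\sigma(k)-\theta|\le1/q$, because each value of $k_2$ allows at most five values of $k_1$. The rectangles $R(i,k)$ thus have overlap $O(q)$. Each has area $2/(Mq)$, so $O(Mq^2|\Omega|)$ of them are contained in $\Omega$.

All vectors in $S_q$ have length less than $p$, and each column contains $O(1)$ squares of $\mathcal Q'(\psi)$. By \eqref{eq:prob} and \eqref{eq:m},
\[
\mathbb EZ\lesssim\frac{Mq^2}p|\Omega|\lesssim c(\tau)+\frac{Mqv}p+\frac{q^2}p .
\]

The variable $Z$ is a sum of independent indicators, one for each square. Hence $\mathbb Ee^Z\le e^{2\mathbb EZ}$, and
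\[
\Pr(Z\ge2\mathbb EZ+s)\le e^{-s}\qquad(s>0).
\]
Take $s=C_1(c(\tau)+\sqrt M)$. There are $O(L^2)$ pairs $(q,v)$ and at most $\exp(C\sqrt M)$ functions $\psi$. By \eqref{eq:tubes}, there are at most $169Lp^2C^{\,c}$ tubes of level $m(q)$ and cost $c$. Since $\sqrt M\ge p^{1/4}$, the failure probabilities sum to at most $1/(4p)$ when $C_1$ is a large enough absolute constant. This proves Claim 1.

\medskip
From now on assume that \eqref{eq:Z} holds. Let $K\in\mathcal K$ be arbitrary, with associated functions $\phi$ and $F$. Choose $\psi\in\Psi$ approximating $\phi$, and take $b_m$ and $\tau_m$ from Lemma \ref{lem:code}.

\medskip
\noindent\textbf{Claim 2.} $h(q,v)\le Z(q,v,\psi,\tau_{m(q)})$.

Let $(Q,k)$ be $(q,v)$-resonant, with $Q$ in column $i$. There are $x\in[i-1,i+2]$ and $\theta_0\in\partial\phi(x)$ such that $|\theta_0-\sigma(k)|\le v/q$. Put $\xi_0=x/M$, so that $\xi_0=F(\xi_0+\theta_0)$.

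Every $(\xi,\theta)\in R(i,k)$ satisfies
\[
|\xi+\theta|\le4,\qquad|\xi-\xi_0|\le2/M,\qquad|\theta-\theta_0|\le2v/q.
\]
Since $F$ is $1$-Lipschitz on $\R$,
\[
|\xi-F(\xi+\theta)|\le2|\xi-\xi_0|+|\theta-\theta_0|\le4\rho .
\]
Together with $|F-g|\le\varepsilon$, this shows that $R(i,k)\subset\Omega$. Also $Q\in\mathcal Q(\phi)\subset\mathcal Q'(\psi)$, so $Q$ is counted by $Z$. This proves Claim 2.

\medskip
We now insert \eqref{eq:nh} and the two claims into \eqref{eq:W0}. Since $\sum_v1/v\le2$, we obtain
\[
W_0(K)\lesssim ML^2+\sum_{q,v}M+\sum_qq+\sum_q\frac pq\sqrt M+\sum_q\frac pq\,c(\tau_{m(q)}).
\]
The first three sums are $O(ML^2)$, $O(pL^{-1/2})$ and $O(\sqrt{Mp})$, respectively.

For the last sum, \eqref{eq:m} gives $(p/q)2^{m(q)}\le\sqrt{\eta Mp}$. The $O(L)$ levels $m(q)$ are distinct, so the Cauchy--Schwarz inequality gives $\sum_qb_{m(q)}\lesssim\sqrt L$. By Lemma \ref{lem:code} and the choice $\eta=L^{-1/2}$,
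\[
\sum_q\frac pq\,c(\tau_{m(q)})\lesssim\sqrt{\eta Mp}\,\Big(L+\frac{\sqrt L}\eta\Big)=2\sqrt{Mp}\,L^{3/4}.
\]
Hence
\[
W_0(K)\lesssim ML^2+\sqrt{Mp}\,L^{3/4}+pL^{-1/2}
\]
for all $K\in\mathcal K$. Adding the four quarters completes the proof of Proposition \ref{prop:two}. \qed

\end{document}
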